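\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}

\title[The moment problem in several variables]{Solution sets and density of polynomials for the moment problem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

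\begin{document}

\begin{abstract}
A solvable moment problem on the real line has either one solution or an infinite-dimensional set of solutions, and in the first case the polynomials are dense in $L^2$. We determine what remains of these facts on $\R^d$, $d\geq2$. Every non-empty metrizable compact convex set is affinely homeomorphic to the set of all solutions to some moment problem on $\R^d$. In fact, any weakly compact convex set of probability measures on a compact set becomes a complete set of solutions after the addition of small smooth densities. We also show that the exponents $p$ for which the polynomials are dense in $L^p$ of a determinate measure can form any interval starting at $1$. In particular, there is a determinate measure with a positive smooth density for which the polynomials are not dense in $L^p$ for any $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

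The Stieltjes--Wigert moment problem goes back to the observation of Stieltjes \cite{Stie} that the densities
\begin{equation}\label{eq:Stieltjes}
\bigl(1+t\sin(2\pi\log x)\bigr)\,x^{-\log x},\qquad -1\leq t\leq 1,
\end{equation}
on $(0,\infty)$ all have the same moments. Christiansen and Koelink \cite{ChriK} studied another family of solutions, the so-called classical ones. They diagonalized the associated $q$-difference operator and, in the discrete case, found a basis for the orthogonal complement of the polynomials in $L^2$. Two questions lie behind such work. What does the set $V$ of all solutions look like, and when are the polynomials dense?

On the real line the answers are rigid, see \cite[Ch.~2--4]{Akhi}. If $V$ has more than one point, it is infinite-dimensional and Nevanlinna's theorem parametrizes it by Pick functions. So a segment like \eqref{eq:Stieltjes} is never more than a small part of $V$. If $V=\{\mu\}$, that is, if $\mu$ is determinate, then the polynomials are dense in $L^2(\mu)$ by a theorem of M.~Riesz. The alternative can be decided by the essential self-adjointness of multiplication by $x$, by the series $\sum|P_n(z)|^2$ of orthonormal polynomials, or by the smallest eigenvalues of the Hankel matrices \cite{BCI}.

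In this paper we take up the two questions on $\R^d$ with $d\geq2$. A solution is a positive measure $\mu$ on $\R^d$ with prescribed moments
\[
\int x^\al\,d\mu(x)=s_\al,\qquad \al\in\{0,1,2,\ldots\}^d,
\]
and the solutions still form a convex set $V$ which is compact and metrizable in the weak topology. Naimark's theorem says that $\mu$ is an extreme point of $V$ if and only if the polynomials are dense in $L^1(\mu)$, and this holds in every dimension \cite{Doug}. Whether determinacy implies density in $L^2$ was a well-known problem, see Fuglede \cite{Fugl}, until Berg and Thill \cite{BergT} found rotation invariant counterexamples. Schm\"udgen \cite{Schm91} separated further notions of determinacy, and Petersen \cite{Pete} showed that determinacy of the marginals is sufficient but not necessary. Surveys can be found in \cite{Berg}, \cite{PutiS} and \cite[Ch.~14]{SchmBook}. As far as we know, it has remained open whether determinacy implies density in $L^p$ for $1<p<2$, and whether an indeterminate problem can have a finite-dimensional set of solutions.

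In Section \ref{sec:solutions} we show that compactness, convexity and metrizability are the only restrictions on the shape of $V$. By Theorem \ref{thm:main}, any weakly compact convex set of probability measures on a compact set $C\subset\R^d$ is the exact trace on $C$ of the solutions to some moment problem. It follows in Corollary \ref{cor:universal} that every non-empty metrizable compact convex set occurs as $V$, even when all solutions are required to have positive smooth densities. In the plane, a segment like \eqref{eq:Stieltjes} can therefore exhaust the solutions, and no common parameter set can play the role of the Pick functions.

In Section \ref{sec:density} we show that Naimark's theorem is the only restriction on the exponents of density. For any interval $I\subset[1,\infty)$ containing $1$, Theorem \ref{thm:exponents} gives a determinate measure for which the polynomials are dense in $L^p$ exactly when $p\in I$. For all other exponents their closure consists of entire functions. As a consequence, a determinate measure can satisfy all three of the above criteria for indeterminacy.

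The proofs are elementary, and the tools are collected in Section \ref{sec:infinity}. We use two old ideas. One is that high moments can be corrected by small masses placed far away, as in Boas \cite{Boas} and Dur\'an \cite{Duran}. The other is the principle of M.~Riesz that a solution is controlled by polynomial majorants. The new point is that for $d\geq2$ the corrections can be made along an unbounded level set of the majorant, where they cost nothing. The majorants obtained in this way are in general not sums of squares. So the results rest on Hilbert's phenomenon \cite{Hilb}, which entered the existence theory for the moment problem in \cite{BCJ} and \cite{Schm79}. The construction is inductive and gives no useful bound on the growth of the moments. We do not know whether the same effects occur for moments of Stieltjes--Wigert size.

\section{Polynomials at infinity}\label{sec:infinity}

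\subsection{Admissible polynomials}

From now on $d\geq2$. We write $\Pol$ for the real polynomials in $d$ variables and $\Pol_N$ for those of degree at most $N$. The closed Euclidean balls of radius $R$ about the origin in $\R^d$ and $\C^d$ are denoted by $B_R$ and $\Om_R$. We fix a non-empty open cone $\Ga\subset\R^d\setminus\{0\}$ and put $\Ga_R=\Ga\setminus B_R$.

The leading form of a polynomial is its homogeneous part of highest degree. We call a non-constant $Q\in\Pol$ \emph{admissible} if its leading form is a product of pairwise non-proportional real linear forms, each having a zero in $\Ga$. Since $d\geq2$, there are admissible polynomials of every positive degree. This is where the assumption on the dimension enters.

\begin{lemma}\label{lem:approx}
Let $f_0\in\Pol$ and let $f_1$ be a real continuous function on a compact set $K\subset\R^d\setminus B_R$. For every $\de>0$ there are admissible polynomials $Q$ of arbitrarily high degree such that $|Q-f_0|<\de$ on $\Om_R$ and $|Q-f_1|<\de$ on $K$.
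\end{lemma}

\begin{proof}
Choose $f_2\in\Pol$ with $|f_2-f_1|<\de/3$ on $K$. The function $\zeta=z_1^2+\dots+z_d^2$ maps $\Om_R$ into the disc $|\zeta|\leq R^2$ and $K$ into a compact subinterval of $(R^2,\infty)$. By Runge's theorem there are polynomials $\chi$ arbitrarily close to $0$ on the disc and to $1$ on the interval, and by symmetry they can be taken real. So $f_0+(f_2-f_0)\chi(\zeta)$ satisfies both inequalities for a suitable $\chi$. Now add a small multiple of a homogeneous admissible polynomial of higher degree.
\end{proof}

\begin{lemma}\label{lem:division}
Let $Q$ be admissible of degree $D$, and let $c\in\R$ and $N\geq0$. If $f\in\Pol$ is $O(|x|^N)$ on the set $\{x\in\Ga_R\mid Q(x)=c\}$, then
\[
f=f_0+(Q-c)f_1
\]
with $f_0\in\Pol_N$ and either $f_1=0$ or $\deg f_1\leq\deg f-D$.
\end{lemma}

\begin{proof}
Suppose that $n=\deg f>N$, and let $f^\circ$ and $Q^\circ=\ell_1\cdots\ell_D$ be the leading forms. Take $\xi\in\Ga$ with $\ell_i(\xi)=0$ and $\ell_j(\xi)\neq0$ for $j\neq i$. Then $Q^\circ$ changes sign at $\xi$. Since $s^{-D}(Q(sx)-c)\to Q^\circ(x)$ as $s\to\infty$, the intermediate value theorem gives $s_m\to\infty$ and $\xi_m\to\xi$ with $Q(s_m\xi_m)=c$. Hence
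\[
f^\circ(\xi)=\lim_{m\to\infty}s_m^{-n}f(s_m\xi_m)=0.
\]
These points $\xi$ form a non-empty open subset of the hyperplane $\ell_i=0$, so $\ell_i$ divides $f^\circ$. Therefore $Q^\circ$ divides $f^\circ$. The polynomial $f-(Q-c)f^\circ/Q^\circ$ has lower degree and satisfies the same hypothesis, and the result follows by induction.
\end{proof}

The proof also shows that $Q^\circ$ is positive somewhere in $\Ga$. So there is an open subcone of $\Ga$ on which $Q(x)$ exceeds a positive multiple of $|x|^D$ for large $|x|$.

\subsection{Kernels}

For an open set $U\subset\R^d$ we denote by $\D(U)$ the real smooth functions with compact support in $U$, and we put
\[
\|h\|_N=\int(1+|x|)^N|h(x)|\,dx.
\]
Two simple facts will be used. First, let $e_1,\ldots,e_m\in\Pol$ be linearly independent, let $0\leq\psi\in\D(U)$ be non-zero, and let $H$ be the Gram matrix with entries $\int e_ie_j\psi\,dx$. Then the \emph{dual functions}
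\begin{equation}\label{eq:dual}
h_i=\psi\sum_j(H^{-1})_{ij}\,e_j
\end{equation}
satisfy $\int e_jh_i\,dx=\de_{i,j}$. Second, if $h\in\D(U)$ and $w$ is positive and continuous, then $|h|$ has majorants $v\in\D(U)$ with $\int vw\,dx$ arbitrarily close to $\int|h|w\,dx$. One can take $\sqrt{h^2+\de^2}$ times a cut-off function.

By a \emph{kernel} on $U$ we mean a finite sum
\[
g_z(x)=\sum_\al z^\al g_\al(x),\qquad z\in\C^d,\quad g_\al\in\D(U),
\]
and its support is the union of the supports of the $g_\al$. Similarly, a \emph{polynomial family} of functionals is a finite sum $\la_z=\sum_\al z^\al\la_\al$ of real linear functionals on $\Pol_n$. The kernel $g$ \emph{represents} $\la$ on $\Pol_n$ if $\int fg_z\,dx=\la_z(f)$ for all $f\in\Pol_n$ and all $z$.

The next lemma is the heart of the matter. It says that, apart from a small subspace, moments can be corrected at no cost for $Q^k$.

\begin{lemma}\label{lem:cheap}
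Let $Q$ be admissible of degree $D>N\geq0$, let $k\geq1$ and $n\geq kD$, and put
\[
U=\{x\in\Ga_R\mid Q(x)>0\},\qquad w=(1+|x|)^N+|Q|^k.
\]
Suppose that the polynomial family $\la_z$ of functionals on $\Pol_n$ vanishes on
\[
\W=\Pol_N+Q\Pol_N+\dots+Q^{k-1}\Pol_N+\R Q^k.
\]
Then for every $\eta>0$ there are a kernel $h$ on $U$ representing $\la$ on $\Pol_n$ and a function $v\in\D(U)$ such that
\[
|h_z|\leq v\quad\mbox{for }z\in\Om_R,\qquad\int vw\,dx<\eta.
\]
\end{lemma}

\begin{proof}
We first show that any $f\in\Pol_n$ which is $O(w)$ on $U$ belongs to $\W$. Since $U$ contains the far part of an open cone, $\deg f\leq kD$. Moreover, $f$ is $O(|x|^N)$ on the level sets $Q=1,\ldots,k$ in $\Ga_R$. Lemma \ref{lem:division} gives $f=f_0+(Q-1)f_1$ with $f_0\in\Pol_N$ and $\deg f_1\leq(k-1)D$, and $f_1$ is then $O(|x|^N)$ on the remaining level sets. After $k$ such divisions the quotient is constant, so $f\in\W$.

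Now let $\la$ be a single functional vanishing on $\W$, and let $\eta'>0$. The functionals $f\mapsto\int fh\,dx$ with $h\in\D(U)$ and $\int|h|w\,dx<\eta'$ form a convex subset of the finite-dimensional dual of $\Pol_n$. If $\la$ lies outside this set, there is a non-zero $f\in\Pol_n$ with $\int fh\,dx\leq\la(f)$ for all these $h$. Letting $h$ concentrate at a point, with either sign, we get
\[
\eta'|f|\leq\la(f)\,w\quad\mbox{on }U.
\]
Thus $f\in\W$, so $\la(f)=0$, so $f=0$ on $U$. This contradiction shows that $\la$ belongs to the set.

Apply this to each coefficient $\la_\al$ to obtain functions $h_\al$. Take $h_z=\sum_\al z^\al h_\al$ and $v=\sum_\al R^{|\al|}v_\al$, where $v_\al\in\D(U)$ is a majorant of $|h_\al|$ with $\int v_\al w\,dx<\eta'$. For small $\eta'$ the statement follows.
\end{proof}

\section{The set of solutions}\label{sec:solutions}

In this section we fix a compact set $C\subset\R^d$ and a non-empty, convex and weakly compact set $\K$ of probability measures on $C$. We also fix $\ka_0\in\K$, and $R_0>0$ such that $C\subset B_{R_0}$. The integral of $f$ against a measure $\nu$ is written $\nu(f)$.

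\subsection{Truncated setup}

For a kernel $g$ and $\ka\in\K$ we put
\[
g[\ka]=\int_C g_z\,d(\ka-\ka_0)(z),
\]
so that $g[\ka_0]=0$ and $|g[\ka]|\leq2\sup_{z\in C}|g_z|$. A \emph{stage of order} $N\geq0$ is a pair $(b,g)$, where $b\in\D(\R^d)$ and $g$ is a kernel on $\Ga_{R_0}$, such that
\begin{equation}\label{eq:stage}
\int fg_z\,dx=f(z)\quad\mbox{for }f\in\Pol_N,\qquad b\geq g[\ka]\quad\mbox{for }\ka\in\K.
\end{equation}
To a stage we associate the compactly supported positive measures
\[
\nu_\ka=\ka+(b-g[\ka])\,dx,\qquad\nu_0=\nu_{\ka_0},
\]
and the \emph{defect} $\la_z(f)=f(z)-\int fg_z\,dx$. The defect is a polynomial family on each $\Pol_n$, and it vanishes on $\Pol_N$. Since
\begin{equation}\label{eq:defect}
\nu_\ka(f)-\nu_0(f)=\int_C\la_z(f)\,d(\ka-\ka_0)(z),
\end{equation}
the measures $\nu_\ka$ have the same moments up to order $N$.

Let $0<\ep<1$, $R\geq R_0$ and $1<r<\infty$. An \emph{increment of type} $(\ep,R,r)$ consists of a function $b'\in\D(\Ga_R)$ and a kernel $g'$ on $\Ga_R$ with the following properties. The kernel represents the defect on $\Pol_{N'}$ for some $N'>N$, and there are $0\leq v\in\D(\Ga_R)$ and $A\geq1$ such that
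\begin{gather}
b'-g'[\ka]\geq v\quad\mbox{for }\ka\in\K,\qquad|g'_z|\leq Av\quad\mbox{for }z\in\Om_R,\label{eq:inc1}\\
\|b'\|_N+2A\|v\|_N<\ep,\qquad A\|v\|_0^{1/r}<\ep.\label{eq:inc2}
\end{gather}
Then $(b+b',g+g')$ is a stage of order $N'$, and we denote its measures by $\nu'_\ka$. The difference $\nu'_\ka-\nu_\ka$ has a non-negative density whose $\|\cdot\|_N$-norm is less than $\ep$. The conditions become stronger when $R$ grows, so we may always enlarge $R$. The last condition in \eqref{eq:inc2} serves only to control point evaluations.

\subsection{Polynomial majorants}

Throughout this subsection $(b,g)$ is a stage of order $N$, and $\ep$, $R$, $r$ are given. We first raise the order without increasing the integral of a given polynomial by more than is necessary.

\begin{lemma}\label{lem:linear}
Let $L$ be admissible of degree $D>N$. There is an increment of type $(\ep,R,r)$, supported in $U=\{x\in\Ga_R\mid L(x)>0\}$, which leads to a stage of order $2D$ with
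\[
\nu'_0(L)\leq\max_{\ka\in\K}\nu_\ka(L)+2\ep.
\]
\end{lemma}

\begin{proof}
Put $w=(1+|x|)^N+|L|$ and
\[
M=\max_{\ka\in\K}\nu_\ka(L)-\nu_0(L)\geq0,\qquad a=\max_{z\in\Om_R}|\la_z(L)|.
\]
By \eqref{eq:dual} there are $h_\al\in\D(U)$, $|\al|\leq N$, such that $\int x^\beta h_\al\,dx=\de_{\al,\beta}$ for $|\beta|\leq N$ and $\int Lh_\al\,dx=0$. Fix a majorant $\psi_0\in\D(U)$ of $\sum_\al|h_\al|$.

Let $\eta>0$. Since $L$ grows like $|x|^D$ in a subcone and $D>N$, there is $0\leq\psi\in\D(U)$ with
\[
\int L\psi\,dx=1,\qquad\|\psi\|_N<\eta.
\]
The function $\psi_1=\sum_\al\bigl(\int x^\al\psi\,dx\bigr)h_\al$ satisfies $|\psi_1|\leq\eta\psi_0$, and the family
\[
f\longmapsto\la_z(f)-\la_z(L)\int f(\psi-\psi_1)\,dx
\]
vanishes on $\Pol_N+\R L$. By Lemma \ref{lem:cheap} with $k=1$, it is represented on $\Pol_{2D}$ by a kernel $h$ on $U$, where $|h_z|\leq v_1$ for $z\in\Om_R$ and $\int v_1w\,dx<\eta$. So the kernel
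\[
g'_z=\la_z(L)(\psi-\psi_1)+h_z
\]
represents the defect on $\Pol_{2D}$. With $v_2=v_1+a\eta\psi_0$ we have $|g'_z-\la_z(L)\psi|\leq v_2$ for $z\in\Om_R$. By \eqref{eq:defect}, this gives $g'[\ka]\leq M\psi+2v_2$. Hence \eqref{eq:inc1} holds for
\[
b'=(M+\ep)\psi+3v_2,\qquad v=\ep\psi+v_2,\qquad A=1+a/\ep.
\]
The quantities $M$, $a$, $A$ and $\psi_0$ do not depend on $\eta$. Therefore $\|b'\|_N$ and $\|v\|_N$ are $O(\eta)$, and $\int Lb'\,dx=M+\ep+O(\eta)$. It remains to take $\eta$ small.
\end{proof}

Next we treat powers of a polynomial which is small on the present supports. It is essential that the constants in the lemma do not depend on this polynomial.

\begin{lemma}\label{lem:power}
Let $k\geq1$, let $S\subset\R^d$ be a compact set containing the support of $g$, and let $0\leq\psi\in\D(\Ga_R)$ be non-zero. There are constants $c,\de>0$ with the following property. Suppose that $Q$ is admissible of degree $D>N$, that $0<t\leq1$, and that
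\[
|Q|\leq t\quad\mbox{on }\Om_R\cup S,\qquad|Q-x_1^{N+1}|\leq\de\quad\mbox{on }\supp\psi.
\]
Then for every $\eta>0$ there are a kernel $g'$ on $\Ga_R$ representing the defect on $\Pol_{kD}$ and a function $0\leq v_1\in\D(\Ga_R)$ such that
\[
|g'_z|\leq ct\psi+v_1\quad\mbox{for }z\in\Om_R,\qquad\int\bigl((1+|x|)^N+|Q|^k\bigr)v_1\,dx<\eta.
\]
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_m$ be the polynomials $Q^k$ and $x^\al Q^j$, where $|\al|\leq N$ and $0\leq j<k$. They span the space $\W$ of Lemma \ref{lem:cheap}, and $m$ does not depend on $Q$. If $Q$ is replaced by $x_1^{N+1}$, they become distinct monomials, whose Gram matrix with respect to $\psi\,dx$ is invertible. This matrix depends continuously on the restriction of $Q$ to $\supp\psi$. So for small $\de$ the dual functions \eqref{eq:dual} exist and satisfy $|h_i|\leq c_1\psi$, with $c_1$ independent of $Q$.

For $z\in\Om_R$ we have $|\la_z(e_i)|\leq c_2t$, with $c_2$ independent of $Q$ and $t$. Indeed, either $e_i\in\Pol_N$ and $\la_z(e_i)=0$, or $e_i$ contains a factor $Q$. The kernel $\sum_i\la_z(e_i)h_i$ is thus bounded by $mc_1c_2t\psi$ for $z\in\Om_R$, and it agrees with the defect on $\W$. Apply Lemma \ref{lem:cheap} to the difference and add the two kernels.
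\end{proof}

Together, the two lemmas turn any linear inequality satisfied by the measures $\nu_\ka$ into a consequence of the moments, up to a small error.

\begin{prop}\label{prop:majorant}
Let $\phi$ be a real continuous function with compact support. There are two successive increments of type $(\ep,R,r)$, leading to a stage of some order $N''$ with measures $\nu''_\ka$, and a polynomial $P\in\Pol_{N''}$ such that
\[
P\geq\phi\quad\mbox{on }\R^d,\qquad\nu''_0(P)\leq\max_{\ka\in\K}\nu_\ka(\phi)+6\ep.
\]
\end{prop}

\begin{proof}
Enlarge $R$ so that $B_R$ contains the supports of $b$, $g$ and $\phi$. By the Weierstrass theorem and Lemma \ref{lem:approx}, there is an admissible $L$ of degree $D>N$ with
\[
\phi<L<\phi+\ep/\nu_0(\R^d)\quad\mbox{on }B_R.
\]
All $\nu_\ka$ have the same mass. So Lemma \ref{lem:linear} gives an increment $(b',g')$ and a stage of order $N'=2D$ with
\[
\nu'_0(L)\leq\max_{\ka\in\K}\nu_\ka(\phi)+3\ep.
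\]
Let $S'$ be the union of the supports of $b'$ and $g'$, and put $S=B_R\cup S'$. Then $\nu'_0$ is carried by $S$. Moreover, $L>\phi$ on $S$, because $L>0=\phi$ on $S'$.

Let $E$ be the positive multiple of $(1+|x|^2)^D$ for which $\nu'_0(E)=\ep$. As $E$ grows faster than $L$, the set
\[
F=\{x\in\R^d\mid L(x)+E(x)\leq\phi(x)\}
\]
is compact, and it is disjoint from $S$. Choose a non-zero $0\leq\psi\in\D(\Ga_R)$ whose support is disjoint from $S\cup F$. Let $c$ and $\de$ be the constants of Lemma \ref{lem:power} for the new stage and $k=2$.

The sets $S'$, $F$ and $\supp\psi$ are disjoint compact subsets of $\R^d\setminus B_R$. For $0<t\leq1$, Lemma \ref{lem:approx} therefore provides an admissible $Q$ of degree greater than $N'$ such that
\[
|Q|\leq t\ \mbox{ on }\Om_R\cup S,\qquad Q^2\geq\phi-L\ \mbox{ on }F,\qquad|Q-x_1^{N'+1}|\leq\de\ \mbox{ on }\supp\psi.
\]
Let $g''$ and $v_1$ be the kernel and the function given by Lemma \ref{lem:power} with $\eta=t$. Put
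\[
v=ct\psi+v_1,\qquad b''=3v,\qquad A=1.
\]
Then \eqref{eq:inc1} holds. Although $Q$ depends on $t$, it is bounded on $\supp\psi$ uniformly in $t$. Hence $\|v\|_{N'}$ and $\int Q^2v\,dx$ are $O(t)$. For small $t$ we thus have an increment of type $(\ep,R,r)$, leading to the order $N''=2\deg Q$, and
\[
\int(L+E)b''\,dx<\ep,\qquad\nu''_0(Q^2)\leq t^2\nu'_0(\R^d)+3\int Q^2v\,dx<\ep.
\]
The polynomial $P=L+E+Q^2$ majorizes $\phi$ both on and off $F$, and adding up the estimates gives the bound for $\nu''_0(P)$.
\end{proof}

\subsection{Prescribed solutions}

We can now prove the main result. Let $G\subset\R^d$ be any open set containing $\Ga_{R_0}$. Since $\Ga$ and $R_0$ are at our disposal, the choices $G=\R^d$, $G=\R^d\setminus C$ and $G=(0,\infty)^d$ are all allowed.

\begin{thm}\label{thm:main}
Let $d\geq2$, and let $\K$ be a non-empty, convex and weakly compact set of probability measures on a compact set $C\subset\R^d$. Suppose that they have the same moments up to order $m\geq0$, and let $0<\ep<1$. Then there is a moment problem on $\R^d$ whose set of solutions is exactly
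\[
V=\{\ka+u_\ka\,dx\mid\ka\in\K\},
\]
with the following properties.
\par\noindent
{\rm (i)} The functions $u_\ka$ are smooth, positive on $G$ and zero outside $G$, and $\|u_\ka\|_m<\ep$. The map $\ka\mapsto\ka+u_\ka\,dx$ is an affine homeomorphism of $\K$ onto $V$.
\par\noindent
{\rm (ii)} For every $p>1$ and $R>0$ there is a constant $c$ such that
\begin{equation}\label{eq:bpe}
\max_{z\in\Om_R}|f(z)|\leq c\,\|f\|_{L^p(\nu)}\quad\mbox{for all }f\in\Pol\mbox{ and }\nu\in V.
\end{equation}
\end{thm}

\begin{remark}
For $m=0$ the assumption on the moments is void. With $G=\R^d\setminus C$, restriction to $C$ is a bijection of $V$ onto $\K$. For instance, $\K$ may consist of the invariant probability measures of a given continuous map of the closed disc into itself.
\end{remark}

\begin{proof}
\emph{The construction.} Choose $h_\al\in\D(\Ga_{R_0})$ dual to the monomials of degree at most $m$, and put $g_z=\sum_{|\al|\leq m}z^\al h_\al$. Then $g[\ka]=0$ for all $\ka\in\K$. Let $b=v_0\in\D(\Ga_{R_0})$ be a positive multiple of a majorant of $\sum_\al|h_\al|$, so small that $\|v_0\|_m<\ep/2$. This is a stage of order $m$.

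Fix a smooth function $\theta\geq0$ with $\{\theta>0\}=G$, and a locally finite smooth partition of unity $\chi_1,\chi_2,\ldots$ on $\R^d$ with compact supports. Fix also a countable set of real continuous functions with compact support which is dense in $C_0(\R^d)$. List it as $\phi_1,\phi_2,\ldots$ so that each function occurs infinitely often.

We proceed in rounds $j=1,2,\ldots$, and round $j$ produces a polynomial $P_j$ whose degree does not exceed the order at the end of that round. Let $N$ be the order at the start of round $j$. Choose $0<\ep_j<2^{-j}\ep/6$ such that
\begin{equation}\label{eq:small}
\ep_j|P_i(x)|\leq2^{-j}(1+|x|)^N\quad\mbox{for all }i<j\mbox{ and }x\in\R^d.
\end{equation}
Add to $b$ a positive multiple of $\theta\chi_j$ with $\|\cdot\|_N$-norm less than $\ep_j$. This gives another stage of order $N$, whose measures we denote by $\nu^j_\ka$. Then apply Proposition \ref{prop:majorant} to $\phi_j$ with the type $(\ep_j,R_0+j,j+1)$, and let $P_j$ be the resulting polynomial.

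In round $j$ each measure increases by a non-negative density with $\|\cdot\|_N$-norm less than $3\ep_j$, and the orders tend to infinity. So the measures increase to limits
\[
\mu_\ka=\ka+u_\ka\,dx
\]
with finite moments, and all moments converge. By \eqref{eq:defect}, the moments of $\mu_\ka$ do not depend on $\ka$. Let $V$ be the set of all positive measures on $\R^d$ with these moments.

\emph{Proof of} (i). The series for $u_\ka$ is locally finite. Its terms vanish outside $G$, and they include a positive multiple of each $\theta\chi_j$. Also $\|u_\ka\|_m<\ep/2+3\sum_j\ep_j<\ep$. On any compact set, $u_\ka$ is an affine function of finitely many moments of $\ka$. As the masses are equal, the affine map $\ka\mapsto\mu_\ka$ is weakly continuous. It is injective because all kernels vanish on $B_{R_0}$, and so it is a homeomorphism onto its image.

It remains to show that the image is all of $V$. Let $\nu\in V$. By Proposition \ref{prop:majorant} and \eqref{eq:small},
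\[
\nu(\phi_j)\leq\nu(P_j)=\mu_{\ka_0}(P_j)\leq\max_{\ka\in\K}\nu^j_\ka(\phi_j)+6\ep_j+3\cdot2^{-j}.
\]
As $j\to\infty$, the measures $\nu^j_\ka$ converge to $\mu_\ka$ in total variation, uniformly in $\ka$. Each of our test functions occurs infinitely often, so
\[
\nu(\phi)\leq\max_{\ka\in\K}\mu_\ka(\phi)
\]
for all of them, and hence for all real $\phi\in C_0(\R^d)$. The set $\{\mu_\ka\mid\ka\in\K\}$ is convex and weak$^*$ compact in the dual of $C_0(\R^d)$. By the Hahn--Banach theorem it contains $\nu$.

\emph{Proof of} (ii). Let $g^0$ be the initial kernel, and number the kernels of the increments consecutively as $g^1,g^2,\ldots$. Let $v_i$ and $A_i$ be the corresponding data in \eqref{eq:inc1}. Then $v_i\leq u_\ka$ for all $i\geq0$ and $\ka\in\K$. Since $g^i_z$ is a polynomial in $z$, Cauchy's estimates show that there are finite constants $A_i(R)$ with $|g^i_z|\leq A_i(R)v_i$ for $z\in\Om_R$. For all large $i$ we can take $A_i(R)=A_i$. Let $p'$ be the exponent conjugate to $p$. By \eqref{eq:stage} and H\"older's inequality,
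\[
|f(z)|\leq\sum_{i\geq0}A_i(R)\int|f|v_i\,dx\leq\|f\|_{L^p(\mu_\ka)}\sum_{i\geq0}A_i(R)\,\|v_i\|_0^{1/p'}
\]
for $f\in\Pol$ and $z\in\Om_R$. The increments of round $j$ have $r=j+1\geq p'$ for large $j$, and $\|v_i\|_0<1$. So by \eqref{eq:inc2} they contribute less than $2\ep_j$ to the last series, which therefore converges.
\end{proof}

We obtain a complete description of the possible sets of solutions.

\begin{cor}\label{cor:universal}
Let $d\geq2$, and let $K$ be a non-empty convex subset of a Hausdorff locally convex space. Then $K$ is affinely homeomorphic to the set of solutions to a moment problem on $\R^d$ if and only if it is compact and metrizable. In that case the problem can be chosen so that every solution has a strictly positive smooth density.
\end{cor}

\begin{remark}
Taking $K=[-1,1]$, we get a moment problem whose only solutions are the densities $(1+t\sigma(x))w(x)$, $-1\leq t\leq1$, for certain smooth functions $w>0$ and $\sigma\neq0$. This should be compared with \eqref{eq:Stieltjes}.
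\end{remark}

\begin{proof}
The necessity is standard. The solutions have a common mass, and the bounds on their moments make them tight and each monomial uniformly integrable.

Conversely, if $K$ is compact and metrizable, its points are separated by a sequence of continuous affine functions $a_i\colon K\to[-1,1]$. Let $\psi$ be a smooth probability density with compact support $C$. Choose non-zero functions $h_i\in\D(\R^d)$ with disjoint supports such that $\int h_i\,dx=0$, $|h_i|\leq\psi$, and all derivatives of $h_i$ up to order $i$ are bounded by $2^{-i}$. Then
\[
y\longmapsto\Bigl(\psi+\sum_ia_i(y)h_i\Bigr)dx
\]
is an affine homeomorphism of $K$ onto a set $\K$ of probability measures on $C$ with smooth densities. Apply Theorem \ref{thm:main} with $G=\R^d$.
\end{proof}

\section{Density of polynomials}\label{sec:density}

In this section $\K=\{\ka_0\}$, where $\ka_0$ has a smooth density with compact support, and $G=\R^d$. Theorem \ref{thm:main} then gives a determinate measure $\mu$ with a strictly positive smooth density. By \eqref{eq:bpe}, a sequence of polynomials converging in $L^p(\mu)$ with $p>1$ converges locally uniformly on $\C^d$. The limit is an entire function, so the polynomials are not dense. We now show that the threshold can be put anywhere.

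\subsection{Exponents of density}

One more kind of increment is needed. Note that the first condition in \eqref{eq:inc1} now reads $b'\geq v$.

\begin{lemma}\label{lem:Lp}
Let a stage of order $N$ and a type $(\ep,R,r)$ be given, and let $1\leq p<r'=r/(r-1)$. For every real continuous function $\phi$ with compact support there are an increment of this type, leading to some order $N'$, and a polynomial $L$ such that
\[
p\deg L\leq N',\qquad\|L-\phi\|_{L^p(\nu'_0)}<\ep.
\]
\end{lemma}

\begin{proof}
Enlarge $R$ so that $B_R$ contains the supports of $b$, $g$ and $\phi$. Fix an integer $k\geq p$ and a non-zero $0\leq\psi\in\D(\Ga_R)$. Let $c$ and $\de$ be the constants of Lemma \ref{lem:power} with $S=B_R$. Choose $0<\beta<1$ such that
\[
(2\beta)^p\nu_0(\R^d)+\beta\int\bigl(|x_1|^{N+1}+\de\bigr)^p\psi\,dx<\ep^p/2.
\]
Take $f_0\in\Pol$ with $|f_0-\phi|<\beta$ on $B_R$, and put $a=1+\max_{\Om_R}|f_0|$.

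Let $0<s<1/a$. By Lemma \ref{lem:approx} there is an admissible $Q$ of degree $D>N$ with
\[
|Q-sf_0|<s\beta\quad\mbox{on }\Om_R,\qquad|Q-x_1^{N+1}|\leq\de\quad\mbox{on }\supp\psi.
\]
Lemma \ref{lem:power} with $t=as$ and $\eta=s^{p+1}$ gives a kernel $g'$ and a function $v_1$. Put $N'=kD$ and
\[
L=Q/s,\qquad b'=v=\beta s^p\psi+v_1,\qquad A=(1+ca/\beta)\,s^{1-p}.
\]
Then \eqref{eq:inc1} holds, and as $s\to0$ we have
\[
\|v\|_N=O(s^p),\qquad A\|v\|_N=O(s),\qquad A\|v\|_0^{1/r}=O(s^{1-p/r'}).
\]
Since $p<r'$, condition \eqref{eq:inc2} holds for small $s$. Finally, $|L-\phi|<2\beta$ on $B_R$, and $\phi=0$ on the support of $b'$. Using $|Q|^p\leq1+|Q|^k$, we get
\[
\nu'_0\bigl(|L-\phi|^p\bigr)\leq(2\beta)^p\nu_0(\R^d)+\beta\int|Q|^p\psi\,dx+s^{-p}\int|Q|^pv_1\,dx<\ep^p/2+s,
\]
which is less than $\ep^p$ for small $s$.
\end{proof}

\begin{thm}\label{thm:exponents}
Let $d\geq2$ and $I\subset[1,\infty)$. There is a determinate measure $\mu$ on $\R^d$ such that
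\[
I=\{p\in[1,\infty)\mid\mbox{the polynomials are dense in }L^p(\mu)\}
\]
if and only if $I$ is an interval containing $1$. The measure can be chosen with a strictly positive smooth density, and so that for $p\in[1,\infty)\setminus I$ the closure of the polynomials in $L^p(\mu)$ consists of restrictions of entire functions.
\end{thm}

\begin{remark}
The case $I=\{1\}$ is included. On the real line, by contrast, $I$ must contain $[1,2]$.
\end{remark}

\begin{proof}
The condition is necessary by Naimark's theorem and H\"older's inequality.

Conversely, choose $p_j\in I$ and $p_j^*>p_j$ such that every $p\in I$ satisfies $p\leq p_j$ for large $j$, and every $p\in[1,\infty)\setminus I$ satisfies $p\geq p_j^*$ for large $j$. This is possible in each of the cases $I=[1,p_0]$, $I=[1,p_0)$ and $I=[1,\infty)$. Let $r_j$ be the exponent conjugate to $p_j^*$.

We repeat the construction in the proof of Theorem \ref{thm:main}, with each test function occurring infinitely often among both the odd and the even indices. The odd rounds are unchanged. In an even round $j$ we replace Proposition \ref{prop:majorant} by Lemma \ref{lem:Lp}, applied to $\phi_j$ and $p_j$ with the type $(\ep_j,R_0+j,r_j)$, and obtain a polynomial $L_j$. In every round $j$ we impose \eqref{eq:small} for odd $i<j$, and
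\[
\ep_j|L_i(x)-\phi_i(x)|^{p_i}\leq2^{-jp_i}(1+|x|)^N
\]
for even $i<j$. This can be done because $p_i\deg L_i\leq N$.

As before, the limit $\mu$ has a strictly positive smooth density, and the odd rounds show that it is determinate. For even $i$ we have
\[
\mu\bigl(|L_i-\phi_i|^{p_i}\bigr)\leq\ep_i^{p_i}+3\sum_{j>i}2^{-jp_i}\leq\ep_i^{p_i}+3\cdot2^{-ip_i},
\]
so that $\|L_i-\phi_i\|_{L^{p_i}(\mu)}\to0$. If $p\in I$, it follows that all test functions lie in the closure of the polynomials in $L^p(\mu)$, and hence the polynomials are dense.

If $p\notin I$, the conjugate exponent satisfies $p'\leq r_j$ and $p'\leq j+1$ for large $j$. This is all that was used in the proof of \eqref{eq:bpe}. So the closure of the polynomials in $L^p(\mu)$ consists of entire functions, and it does not contain the indicator function of a ball.
\end{proof}

\subsection{Self-adjointness}

We end by returning to the three criteria for indeterminacy mentioned in the introduction. For $d\geq2$ they can all hold for one determinate measure.

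\begin{cor}\label{cor:criteria}
For $d\geq2$ there is a determinate measure $\mu$ on $\R^d$, with a strictly positive smooth density and moments $s_\al$, such that the following hold.
\par\noindent
{\rm (i)} For any orthonormal basis $\{P_n\}$ of the polynomials in $L^2(\mu)$, the series $\sum_n|P_n(z)|^2$ converges for all $z\in\C^d$.
\par\noindent
{\rm (ii)} The eigenvalues of the Hankel matrices $(s_{\al+\beta})_{|\al|,|\beta|\leq N}$ have a positive lower bound independent of $N$.
\par\noindent
{\rm (iii)} For every non-constant $f\in\Pol$, multiplication by $f$ on the complex polynomials fails to be essentially self-adjoint in their closure in $L^2(\mu)$. Moreover, the image of $\mu$ under $f$ is an indeterminate measure on $\R$.
\end{cor}

\begin{proof}
Take $\mu$ from Theorem \ref{thm:main} with $\K=\{\ka_0\}$. The estimate \eqref{eq:bpe} with $p=2$ extends to complex polynomials by taking real and imaginary parts. So evaluation at $z\in\C^d$ is given by a non-zero vector $k_z$ in the closure of the polynomials, and (i) is Bessel's inequality for $k_z$.

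For $h=\sum_\al c_\al x^\al$, Parseval's identity on the torus $|z_1|=\dots=|z_d|=1$ gives
\[
\sum_\al|c_\al|^2\leq\max_{z\in\Om_{\sqrt d}}|h(z)|^2\leq\mathrm{const}\cdot\sum_{\al,\beta}s_{\al+\beta}\,c_\al\overline{c_\beta},
\]
which proves (ii).

For (iii), choose $z\in\C^d$ with $f(z)=i$. Then $k_z$ is orthogonal to $(f-i)h$ for every polynomial $h$, so the operator is not essentially self-adjoint. If $h$ is a polynomial in one variable, then $|h(i)|\leq\|k_z\|\,\|h\circ f\|_{L^2(\mu)}$. Evaluation at $i$ is thus bounded in $L^2$ of the image measure. On the real line this implies indeterminacy, see \cite[Ch.~2]{Akhi}.
\end{proof}

\begin{remark}
For this measure, every sum of squares $P$ satisfies $P(0)\leq\|k_0\|^2\mu(P)$. On the other hand, apply the proof of Theorem \ref{thm:main} to test functions close to a narrow non-negative bump of height one at the origin. After adding small constants, this produces polynomials $P\geq0$ with $P(0)\geq1$ and $\mu(P)$ arbitrarily small. These are not sums of squares, which explains why the determinacy of $\mu$ escapes the Hilbert space criteria.
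\end{remark}

\end{document}
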